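# Quasi-finite complexes without the factorization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karasev and Valov characterized quasi-finite CW complexes in terms of Stone–Čech compactifications, invertible maps and compact pairs. Their proof rests on the Levin–Rubin–Schapiro factorization theorem. We prove the full theorem, for every complex and every infinite weight, using only textbook topology. The invertible map comes from a short construction in which the complex plays no part.

## 1. Introduction

Spaces are Tychonoff and maps are continuous. We write $I=[0,1]$ and $w(X)$ for the weight of $X$, and we give $\mathbb R^m$ the maximum norm. Let $L$ be a CW complex. The following definitions are those of [KV].

* We write $\operatorname{e-dim}Z\le L$ if the following holds: whenever $A\subset Z$ is closed, $h\colon Z\to I$ equals $1$ on $A$, and $g\colon\{h>0\}\to L$ is a map, the restriction $g|A$ extends to a map $Z\to L$. Let $\mathcal C$ be the class of all such $Z$. It is clearly closed under topological sums.
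* A map $f\colon Y\to X$ is *$L$-invertible* if every map $Z\to X$ with $Z\in\mathcal C$ lifts through $f$.
* Let $K\subset M$, and let $A\subset Z$ be closed. Call $g\colon A\to K$ *admissible* if $\varphi\circ g$ extends over $Z$ for every map $\varphi\colon M\to\mathbb R$. (In [KV], $A$ is then called normally placed with respect to $(g,M)$.) The pair $K\subset M$ is *$L$-connected* if every admissible $g$ with $Z\in\mathcal C$ extends to a map $Z\to M$.
* $L$ is *quasi-finite* if every finite subcomplex $K$ lies in a finite subcomplex $P$ such that $K\subset P$ is $L$-connected.

**Theorem** (Karasev–Valov [KV, Theorem 2.1]). *For every CW complex $L$ and every infinite cardinal $\tau$, the following are equivalent.*

1. *$L$ is quasi-finite.*
2. *$\operatorname{e-dim}\beta X\le L$ whenever $\operatorname{e-dim}X\le L$.*
3. *There is an $L$-invertible map $f\colon Y\to I^\tau$ with $Y$ compact, $w(Y)\le\tau$ and $\operatorname{e-dim}Y\le L$.*
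4. *For every $L$-connected pair $K\subset M$ with $K$ compact and $w(K)\le\tau$, there is a compact $P$ with $K\subset P\subset M$ and $w(P)\le\tau$ such that $K\subset P$ is $L$-connected.*

### Previous results

For countable locally finite complexes and $\tau=\omega$, Chigogidze [C] proved (2)⇔(3), using his spectral theorem for extension dimension. Karasev [K] introduced quasi-finiteness and proved (1)⇔(2) for those complexes.

The hard part of the general theorem is to produce the map in (3). Karasev and Valov take the sum of all maps into $I^\tau$ from compact members of $\mathcal C$ of weight at most $\tau$, and pass to its Stone–Čech compactification. They then apply the following theorem of Levin, Rubin and Schapiro [LRS] twice: a map from a compact member of $\mathcal C$ to a compact space of weight at most $\tau$ factors through a compact member of $\mathcal C$ of weight at most $\tau$. The first application reduces the weight, and the second proves invertibility.

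Cencelj, Dydak, Smrekar, Vavpetič and Virk [CDSVV] later extended (1)⇒(3) to families of maps between complexes, relative to classes of paracompact spaces. Their paper also builds on [LRS]. The proof in [KV] is the simplest earlier proof of the full theorem that I know.

### What is new

The new contribution is a direct proof of (1)⇒(3), given in Lemmas 1 and 2. It uses no factorization or spectral theorem, no limit theorem for extension dimension, and no homotopies or triangulations. Lemma 2 also gives (1)⇒(2) at once.

The obstacle to a direct construction is that $L$ may have far more than $\tau$ finite subcomplexes, so one cannot simply list all extension problems and solve them in turn. Instead, we encode an extension problem over $X$ as a closed subset of $X\times I^m$. *Enlarging a solvable set keeps it solvable.* It therefore suffices to treat closures of finite unions of basic open sets, and there are only $\tau$ of these, whatever $L$ is. The enlargement introduces a small error, which Tietze's theorem removes.

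Building invertible maps by inverse sequences is an old idea; compare [DM] and [D] in the metrizable setting. The pattern of Lemma 1 is that of Artin's construction of an algebraically closed field, and of Bankston's co-existentially closed compacta [B]. For the easier implications I follow the known arguments, streamlined by Lemma 3: (2)⇒(1) follows [K], and (3)⇒(4)⇒(1) follows [KV].

### Facts used

Besides basic properties of compactness, weight and $\beta X$, we use only the following.

* CW complexes are normal, and each compact subset lies in a finite subcomplex. A finite complex embeds in some $I^m$ as a retract of a neighbourhood in $\mathbb R^m$ [H, A.1, A.3, A.10].
* A map from a compact subset of a space into $\mathbb R$ or a cube extends over the space. This is Tietze's theorem, applied coordinatewise in a compactification.
* A continuous image of a compact space has no greater weight [E, 3.1.22].

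## 2. Saturated compacta

Let $X$ be compact. Call a closed set $S\subset X\times I^m$ **solvable** if for every $Z\in\mathcal C$ and every map $u\colon Z\to X$ there is a map $v\colon Z\to I^m$ with
$$(u(z),v(z))\in S\qquad\text{for all }z\in Z.$$
Call $X$ **saturated** if, for every finite $m$, every neighbourhood of a solvable set in $X\times I^m$ contains the graph of a map $X\to I^m$.

**Lemma 1.** *For every compact $X$ with $w(X)\le\tau$ there is an $L$-invertible map $Y\to X$, where $Y$ is compact and saturated and $w(Y)\le\tau$.*

*Proof.* Put $X_0=X$, and suppose that a compact $X_n$ of weight at most $\tau$ is given. For each $m$, fix a base of $X_n\times I^m$ of cardinality at most $\tau$. Among the closures of finite unions of basic sets, keep those that are solvable. Let $\mathcal R_n$ be the resulting collection, over all $m$, and write $I_R$ for the cube $I^m$ belonging to $R\in\mathcal R_n$. Then $|\mathcal R_n|\le\tau$. Moreover:

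$(\dagger)$ *Every neighbourhood of a solvable set in $X_n\times I^m$ contains a member of $\mathcal R_n$.*

Indeed, cover the solvable set by finitely many basic sets whose closures lie in the neighbourhood. The union of these closures contains a solvable set, so it is solvable.

Now adjoin one coordinate for each $R$:
$$X_{n+1}=\Bigl\{(x,(t_R))\in X_n\times\prod_{R\in\mathcal R_n}I_R:\ (x,t_R)\in R\text{ for all }R\in\mathcal R_n\Bigr\}.$$
This space is compact and has weight at most $\tau$. Its projection to $X_n$ is $L$-invertible, because each $R$ is solvable.

Let $Y=\varprojlim X_n$, with projections $\pi_n\colon Y\to X_n$. Then $Y$ is compact and $w(Y)\le\tau$. Lifting one step at a time shows that every $\pi_n$ is $L$-invertible. In particular, so is $\pi_0\colon Y\to X$.

To see that $Y$ is saturated, let $S\subset Y\times I^m$ be solvable, and let $F$ be the complement of an open neighbourhood of $S$. Put $q_n=\pi_n\times\mathrm{id}_{I^m}$. The compact sets
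$$\{(a,b)\in S\times F:q_n(a)=q_n(b)\}$$
decrease and have empty intersection. Hence $q_n(S)\cap q_n(F)=\emptyset$ for some $n$.

The set $q_n(S)$ is solvable: lift a given map $Z\to X_n$ to $Y$, and use the solvability of $S$. By $(\dagger)$, some $R\in\mathcal R_n$ lies in $(X_n\times I^m)\setminus q_n(F)$. Let $v(y)$ be the coordinate $t_R$ of $\pi_{n+1}(y)$. Then $q_n(y,v(y))\in R$ for all $y$, so the graph of $v$ misses $F$. ∎

**Lemma 2.** *If $L$ is quasi-finite, then every saturated compact space $Y$ satisfies $\operatorname{e-dim}Y\le L$.*

*Proof.* Let $A\subset Y$, $h$ and $g$ be as in the definition of $\operatorname{e-dim}$. The set $B=\{h\ge\frac12\}$ is compact, so $g(B)$ lies in a finite subcomplex $K$. Choose a finite subcomplex $P$ such that $K\subset P$ is $L$-connected. Embed $P$ in some $I^m$, and choose $\varepsilon>0$ and a retraction $r$ onto $P$ of its open $2\varepsilon$-neighbourhood in $\mathbb R^m$. Put
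$$S=\{(y,p)\in Y\times P:\ p=g(y)\text{ if }h(y)>\tfrac12\}.$$
This set is closed, since the condition "$h(y)>\frac12$ and $p\ne g(y)$" is open.

The set $S$ is also solvable. Let $u\colon Z\to Y$ with $Z\in\mathcal C$. For each $\varphi\colon P\to\mathbb R$, the function $\varphi\circ g|B$ extends over $Y$. Composing with $u$ shows that $g\circ u\colon u^{-1}(B)\to K$ is admissible. It therefore extends to a map $Z\to P$, which is the required solution.

Since $A$ is closed, the set
$$W=\{(y,t)\in Y\times I^m:\ \operatorname{dist}(t,P)<\varepsilon,\text{ and }|t-g(y)|<\varepsilon\text{ if }y\in A\}$$
is open, and it contains $S$. By saturation, $W$ contains the graph of a map $v\colon Y\to I^m$. Extend the error $(g-v)|A$ to a map $e\colon Y\to[-\varepsilon,\varepsilon]^m$. Then $v+e$ equals $g$ on $A$ and is everywhere at distance less than $2\varepsilon$ from $P$. Thus $r\circ(v+e)\colon Y\to P\subset L$ extends $g|A$. ∎

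## 3. Proof of the theorem

We first restate $L$-connectedness without reference to admissible maps.

**Lemma 3.** *(a) Let $K\subset M$ be compact, and regard $K$ also as a subspace of a Tychonoff cube $Q$. The pair $K\subset M$ is $L$-connected if and only if*

$(*)$ *for every $u\colon Z\to Q$ with $Z\in\mathcal C$, there is $v\colon Z\to M$ with $v=u$ on $u^{-1}(K)$.*

*(b) For every finite subcomplex $K$ of $L$, the pair $K\subset L$ is $L$-connected.*

*Proof.* (a) Real functions on $K$ extend over $Q$, so $u|u^{-1}(K)$ is always admissible. Hence $L$-connectedness implies $(*)$.

Conversely, assume $(*)$, and let $g\colon A\to K$ be admissible, with $A$ closed in $Z\in\mathcal C$. The coordinate functions of $K\subset Q$ extend over $M$, so the coordinates of $g$ extend over $Z$. Truncating them to $I$ gives an extension $u\colon Z\to Q$ of $g$. The map $v$ from $(*)$ then extends $g$.

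(b) Embed $K$ in $Q=I^m$, with a retraction $r$ onto $K$ of its open $\delta$-neighbourhood. Given $u$, apply the definition of $\operatorname{e-dim}Z\le L$ to
$$A=u^{-1}(K),\qquad h=\max\{0,\,1-\operatorname{dist}(u,K)/\delta\},\qquad g=r\circ u\ \text{ on }\{h>0\}.$$
This gives $(*)$ for $M=L$. ∎

**(1)⇒(3).** Apply Lemma 1 to $X=I^\tau$, and then apply Lemma 2.

**(3)⇒(4).** Embed $K$ in $Q=I^\tau$. Applying $(*)$ to $f\colon Y\to Q$ gives $v\colon Y\to M$ with $v=f$ on $f^{-1}(K)$. Put $P=K\cup v(Y)$. As an image of $K\oplus Y$, it is compact and has weight at most $\tau$. Any $u\colon Z\to Q$ with $Z\in\mathcal C$ has a lift $\tilde u\colon Z\to Y$, and $v\circ\tilde u\colon Z\to P$ equals $u$ on $u^{-1}(K)$. So $K\subset P$ satisfies $(*)$.

**(4)⇒(1).** Let $K$ be a finite subcomplex. By Lemma 3(b) and (4), there is a compact $H\subset L$ such that $K\subset H$ is $L$-connected. Condition $(*)$ passes from $H$ to any finite subcomplex containing $H$.

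**(1)⇒(2).** Let $X\in\mathcal C$, and let $S\subset\beta X\times I^m$ be solvable. Solve $S$ along the inclusion $X\to\beta X$, and extend the solution to a map $\beta X\to I^m$. Its graph lies in $S$, because $X$ is dense and $S$ is closed. So $\beta X$ is saturated, and Lemma 2 applies.

**(2)⇒(1).** Suppose that quasi-finiteness fails for a finite subcomplex $K$, and embed $K$ in a cube $Q$. For each finite subcomplex $P\supset K$, choose $u_P\colon Z_P\to Q$ with $Z_P\in\mathcal C$ that violates $(*)$ for $K\subset P$. By (2), the space $Z=\beta\bigl(\bigoplus_P Z_P\bigr)$ belongs to $\mathcal C$. The maps $u_P$ extend to a single map $u\colon Z\to Q$. By Lemma 3, there is $v\colon Z\to L$ with $v=u$ on $u^{-1}(K)$. The compact set $K\cup v(Z)$ lies in some finite subcomplex $P$. Then $v|Z_P$ contradicts the choice of $u_P$.

This proves the theorem. ∎

## 4. The relative version

The proof of Lemma 1 uses no property of $\mathcal C$. The same argument therefore gives the following statement, in which one space $Y$ serves all maps $i$ at once.

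**Corollary.** *Let $\mathcal D$ be any class of spaces, and let $X$ be compact with $w(X)\le\tau$. There are a compact $Y$ with $w(Y)\le\tau$ and a map $Y\to X$ with these two properties.*

* *Every map from a member of $\mathcal D$ to $X$ lifts to $Y$.*
* *Let $i\colon L'\to L$ be a map of CW complexes. Suppose that for each finite subcomplex $K\subset L'$ there is a finite subcomplex $P\subset L$ containing $i(K)$ such that $i\circ k$ extends to a map $Z\to P$ whenever $k$ maps a closed subset of some $Z\in\mathcal D$ into $K$. Then $i\circ g$ extends over $Y$ for every map $g$ from a closed set $A\subset Y$ to $L'$.*

*Proof.* Define solvability using $\mathcal D$ in place of $\mathcal C$, and construct $Y$ as in Lemma 1. Given $g$, its image lies in a finite subcomplex, which is a neighbourhood retract in a cube. By Tietze's theorem and Urysohn's lemma, $g$ therefore extends to a set $\{h>0\}$, where $h\colon Y\to I$ equals $1$ on $A$. Choose $B$ and $K$ as in Lemma 2, and take $P$ from the hypothesis. Replace $g$ by $i\circ g$ in the definitions of $S$, $W$ and $e$. The hypothesis shows that $S$ is solvable, and $r\circ(v+e)$ is the required extension. ∎

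This recovers the existence theorem for invertible maps in [CDSVV, §2.3]. Take for $\mathcal D$ those members of the given class of paracompact spaces that have the extension property, up to homotopy, for the given family of maps.
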